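\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\twr{\mbox{\rm twr}}

\title{Ramsey numbers of long tight paths versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-uniform tight path $P_s$ is formed by $s$ integers together with the $k$-tuples that are consecutive among them. Write $r_k(P_s,n)$ for the least $N$ such that two-coloring the $k$-subsets of $\{1,\ldots,N\}$ forces a red $P_s$ or a blue clique on $n$ vertices. Mubayi and Suk bounded this number from both sides by $(k-1)$-uniform Ramsey numbers with $q=s-k+1$ colors, and did the same for several paths. Their upper bound is a tower of height $k-1$ with $O(ns\log s)$ on top.

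We sharpen their theorem in the following ways.
\begin{itemize}
\item For $n\ge\sqrt s\log s$, we lower the top of the tower to $O(n\sqrt s\log^{3/2}s)$, so that $q^{1/2+o(1)}$ colors can replace $q$ in the upper bound. In particular $r_3(P_n,n)\le 2^{n^{3/2+o(1)}}$. Mubayi and Suk had asked for an improvement of the bound $2^{n^2\log n}$.

\item We show that $r_3(P_s,n)\le s^{O(n^2\log n)}$ for all $s$ and $n$. The polynomial bound of Gishboliner, Jin and Sudakov has exponent $n^{\Theta(n)}$.
\end{itemize}
For several paths we raise the lower bound as well.
\end{abstract}

\section{Introduction}

Suppose that the $k$-subsets of $[N]=\{1,\ldots,N\}$ have been colored. A \emph{clique} in a given color is a set of vertices whose $k$-subsets all have that color. We write $r_k(s,n)$ for the least $N$ at which two colors force a red clique of size $s$ or a blue clique of size $n$, and $r_k(n;q)$ for the least $N$ at which $q$ colors force a clique of size $n$ in some color. Logarithms are to base 2, and towers are given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

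\subsection{Multicolor Ramsey numbers.}

For each $k\ge2$ there are constants $c_k,C_k>0$ such that
\begin{equation}\label{multi}
\twr_k(c_k\,nq)\le r_k(n;q)\le \twr_k(C_k\,nq\log q)
\end{equation}
whenever $q\ge4$ and $n$ is large in terms of $k$. The upper bound comes from the arguments of Erd\H os and Szekeres \cite{ES} and of Erd\H os and Rado \cite{ER}. The lower bound combines the random coloring of Erd\H os \cite{E47}, the product construction (see \cite{L}), and the stepping-up lemma of Erd\H os and Hajnal (see \cite{GRS}). For graphs, the upper bound has recently been improved by exponential factors, first for two colors \cite{CGMS} and then for any number \cite{BBC,NT,YM,Jo}.

\subsection{Off-diagonal Ramsey numbers.}

Erd\H os and Hajnal \cite{EH} conjectured that $r_k(s,n)\ge\twr_{k-1}(\Omega(n))$ for all fixed $s>k\ge4$. Mubayi and Suk \cite{MS1}, and independently Conlon, Fox and Sudakov, proved this for $s\ge k+3$. Du, Hu, Liu and Wang proved it for $s=k+2$ \cite{DHLW2} and found the height of the tower for $s=k+1$ \cite{DHLW1}. In that last case the conjecture is open, and the best bound for $k=4$ is $r_4(5,n)\ge 2^{2^{\Omega(n^{1/5})}}$, due to Fan, Li, Lin and Ning \cite{FLLN}. We do not improve these bounds. Our subject is the theorem on paths from which Mubayi and Suk derived theirs.

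\subsection{Long paths versus cliques.}

The \emph{tight path} $P_s$ on vertices $v_1<\cdots<v_s$ has the edges $\{v_j,\ldots,v_{j+k-1}\}$ for $1\le j\le s-k+1$. Let $r_k(P_{s_1},\ldots,P_{s_t},n)$ be the least $N$ at which $t+1$ colors force either a $P_{s_i}$ in color $i$ for some $i\le t$, or a clique of size $n$ in color $t+1$. Given $s_1,\ldots,s_t\ge k+1$, put
$$q_i=s_i-k+1,\qquad q=q_1\cdots q_t,\qquad \ell=\max_i q_i.$$
The main result of \cite{MS1} is the following.

\begin{theorem}{\bf (Mubayi--Suk \cite{MS1})}\label{old}
We have $r_{k-1}(\lfloor n/q\rfloor;q)\le r_k(P_{s_1},\ldots,P_{s_t},n)\le r_{k-1}(n;q)$.
\end{theorem}

By (\ref{multi}), for $q\ge4$ and large $n$ this places the top of the tower between $\Omega(n)$ and $O(nq\log q)$. Better estimates for $r_{k-1}(n;q)$ could remove at most the factor $\log q$ from this gap.

Later work has dealt with a fixed clique and a growing path. Mubayi \cite{M} proved that $r_3(P_s,4)=O(s^{21})$ and conjectured a polynomial bound for every fixed $n$. Mubayi and Suk \cite{MS2} obtained a quasipolynomial bound. Gishboliner, Jin and Sudakov \cite{GJS} then proved the conjecture, with an exponent of the form $n^{\Theta(n)}$. These results give nothing new when the clique is at least as large as the path. To our knowledge Theorem \ref{old} has remained the best upper bound in that range, and Mubayi and Suk \cite{MS2} asked for an improvement of either side of
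\begin{equation}\label{diag}
{2n-4\choose n-2}\le r_3(P_n,n)<2^{n^2\log n}.
\end{equation}

To state our result, order $Q=[q_1]\times\cdots\times[q_t]$ coordinatewise, and let $w$ be the size of its largest antichain.

\begin{theorem}{\bf (Main Result)}\label{main}
For each $k\ge3$ there is a constant $C_k$ such that for all $s_1,\ldots,s_t\ge k+1$ and $n\ge\max\{2k,\sqrt\ell\log q\}$,
$$r_{k-1}(n-k+1;w)\ \le\ r_k(P_{s_1},\ldots,P_{s_t},n)\ \le\ \twr_{k-1}\left(C_k\,nq\log q\sqrt{\frac{\log\ell}{\ell}}\right).$$
\end{theorem}

The upper bound is the substantial part. For a single path we have $q=\ell<s$, and we obtain the following.

\begin{corollary}\label{one}
Fix $k\ge3$. For $s\ge k+1$ and $n\ge\max\{2k,\sqrt s\log s\}$,
$$r_k(P_s,n)\le\twr_{k-1}\big(O(n\sqrt s\log^{3/2}s)\big).$$
If in addition $n$ is large in terms of $k$, then $r_k(P_s,n)\le r_{k-1}(n;q^*)$ for some $q^*=O(\sqrt s\log^{3/2}s)$.
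\end{corollary}

\noindent The second statement follows from the first and the lower bound in (\ref{multi}). Thus for a long path the upper bound in Theorem \ref{old} uses far more colors than are needed. Taking $k=3$ and $s=n$, we answer the question about (\ref{diag}).

\begin{corollary}
We have $r_3(P_n,n)\le 2^{O((n\log n)^{3/2})}$.
\end{corollary}

For several paths, the elements of $Q$ with a given coordinate sum form an antichain, so $w\ge q/(t\ell)\ge q/(\ell\log q)$. If $w\ge4$ and $n$ is large, then Theorem \ref{main} and (\ref{multi}) raise the lower bound at the top of the tower from $\Omega(n)$ to $\Omega(nw)$. The top is then known to within a factor $O(\sqrt\ell\log^{5/2}q)$, where Theorem \ref{old} leaves a factor $O(q\log q)$.

Our second theorem covers cliques that are too small for Corollary \ref{one}.

\begin{theorem}\label{poly}
For $n\ge3$ and $s\ge4$ we have $r_3(P_s,n)\le(2s)^{n^2\log(16n)}$. For fixed $k\ge3$ and all $n\ge k$ and $s\ge k+1$, we have $r_k(P_s,n)\le\twr_{k-1}(O(n^2\log n\log s))$.
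\end{theorem}

\noindent By the cups-caps theorem \cite{ES}, $r_3(P_s,n)>{n+s-4\choose n-2}$, so the exponent of $s$ cannot be less than $n-2$. We do not know whether it is linear in $n$, or whether $r_3(P_n,n)=2^{n^{1+o(1)}}$.

The proofs concern nonincreasing sets, which were introduced in \cite{MS1}, and they have two ingredients. The first is a potential function showing that about $R^2\log\ell$ suitably placed monochromatic books contain $R$ whose spines form a nonincreasing set. It is modeled on Seidenberg's proof \cite{S} of the monotone subsequence theorem, and the idea of repeatedly shrinking an interval of colors appears in \cite{MS2}. The second ingredient finds each book while keeping many pages. Here we use the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}, in the inner-product form of Balister et al.~\cite{BBC} (see also \cite{NT,YM}), together with the odd moments of Kelley and Meka \cite{KM}. The algorithm of \cite{BBC} controls the densities of all colors at once. We control only one, and we introduce a rank for each color to account for the others.

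Section \ref{reduce} reduces everything to colorings of pairs and proves the lower bound. The two ingredients occupy Sections \ref{potential} and \ref{books}.

\section{From tight paths to ordered colors}\label{reduce}

Let $Q$ be a finite partially ordered set and let $\phi:{[N]\choose k}\to Q$. A set $S\subset[N]$ is \emph{nonincreasing} if $\phi(v_1,\ldots,v_k)\ge\phi(v_2,\ldots,v_{k+1})$ for all $v_1<\cdots<v_{k+1}$ in $S$. Let $f_k(n;Q)$ be the least $N$ for which every such $\phi$ has a nonincreasing set of size $n$. (The term has a stricter meaning in \cite{MS2,GJS}.) We will prove the following for pairs.

\begin{theorem}\label{pairs}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item For $n\ge3$ and $q\ge2$, we have $f_2(n;[q])\le(2q)^{n^2\log(16n)}$.
\item If $Q$ has $q$ elements and can be partitioned into chains of size $\ell\ge2$, and $n\ge\sqrt\ell\log q$, then
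$$\log f_2(n;Q)\le Cnq\log q\sqrt{\frac{\log\ell}{\ell}}.$$
\end{enumerate}
\end{theorem}

To pass from pairs to paths we need two known arguments. The first is contained in the proof of Theorem \ref{old}, and the second is that of Erd\H os and Rado \cite{ER}.

\begin{lemma}\label{equal}
For $Q=[q_1]\times\cdots\times[q_t]$ we have $r_k(P_{s_1},\ldots,P_{s_t},n)=f_{k-1}(n;Q)$.
\end{lemma}

\begin{proof}
Take a $(t+1)$-coloring of the $k$-tuples with no $P_{s_i}$ in color $i$ for any $i\le t$. For a $(k-1)$-tuple $e$, let $\phi_i(e)-1$ be the largest number of edges in a tight path of color $i$ that ends with $e$, taken to be $0$ if there is none. Then $\phi=(\phi_1,\ldots,\phi_t)$ has values in $Q$. If $v_1<\cdots<v_k$ has color $i\le t$, then $\phi_i(v_1,\ldots,v_{k-1})<\phi_i(v_2,\ldots,v_k)$. So every nonincreasing set is a clique in color $t+1$.

Conversely, given $\phi$, color $v_1<\cdots<v_k$ with the least $i$ for which $\phi_i(v_1,\ldots,v_{k-1})<\phi_i(v_2,\ldots,v_k)$, and with $t+1$ if there is no such $i$. A $P_{s_i}$ in color $i$ would give $q_i+1$ distinct values in $[q_i]$, and the cliques in color $t+1$ are exactly the nonincreasing sets.
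\end{proof}

\begin{lemma}\label{down}
Let $k\ge3$ and $|Q|=q\ge2$. If $M\ge2$ is an integer with $f_{k-1}(n;Q)\le M$, then $f_k(n;Q)\le q^{M^{k-1}}$.
\end{lemma}

\begin{proof}
Let $N=q^{M^{k-1}}$, let $\phi:{[N]\choose k}\to Q$, and put $W_0=[N]$. For $j=1,\ldots,M$, let $v_j=\min W_{j-1}$. Classify the other vertices $u\in W_{j-1}$ by the colors of the $k$-tuples made of $u$, $v_j$ and $k-2$ of $v_1,\ldots,v_{j-1}$, and let $W_j$ be a largest class. Since $M+{M\choose k-1}\le M^{k-1}$, induction gives $|W_j|\ge Nq^{-j-{j\choose k-1}}\ge1$.

Fix $u\in W_M$, and set $\psi(e)=\phi(e\cup\{u\})$ for each $(k-1)$-subset $e$ of $\{v_1,\ldots,v_M\}$. The color under $\phi$ of a $k$-subset of $\{v_1,\ldots,v_M\}$ equals the color under $\psi$ of its first $k-1$ elements. Hence a nonincreasing $n$-set for $\psi$ is also one for $\phi$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{poly}.}
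In Lemma \ref{down} we have $q^{M^{k-1}}\le2^{M^k}$ when $M\ge\log q$. Applying the lemma $k-3$ times, we see that if $f_2(n;Q)\le2^x$ and $x\ge\log q$, then $f_{k-1}(n;Q)\le\twr_{k-1}(C_kx)$. The set $[q_1]\times\cdots\times[q_t]$ is partitioned into chains of size $\ell$ by fixing all coordinates except one with $q_i=\ell$. So all the upper bounds follow from Lemma \ref{equal} and Theorem \ref{pairs}.

For the lower bound, let $N=r_{k-1}(n-k+1;w)-1$. Color the $(k-1)$-tuples of $[N]$ with the elements of a largest antichain of $Q$, so that there is no clique of size $n-k+1$ in any color. Call this coloring $\phi$, and suppose that $S$ is a nonincreasing set of size $n$. Since comparable colors are equal, $\phi(v_1,\ldots,v_{k-1})=\phi(v_2,\ldots,v_k)$ for all $v_1<\cdots<v_k$ in $S$. Let $Z$ consist of the last $k-1$ elements of $S$. Any $(k-1)$-subset $e$ of $S\setminus Z$ can be shifted to $Z$, one vertex at a time, along $e\cup Z$. Thus $\phi(e)=\phi(Z)$, and $S\setminus Z$ is a clique of size $n-k+1$, a contradiction. Hence $f_{k-1}(n;Q)>N$. \qed

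\section{A potential function for nonincreasing sets}\label{potential}

In this section and the next, $Q$ has $q=m\ell$ elements and is partitioned into $m$ fixed chains of size $\ell\ge2$. We also fix positive integers $R$ and $b$, and a coloring $\phi:{[N]\choose2}\to Q$ \emph{with no nonincreasing set of size $Rb$}. We write $A<B$ if each vertex of $A$ precedes each vertex of $B$.

Let $U\subset[N]$ be nonempty and let $c\in Q$. A set $S$, possibly empty, is
\begin{itemize}
\item a \emph{$c$-head} of $U$ if $S<U$ and, for all $u\in U$, the set $S\cup\{u\}$ is nonincreasing and $\phi(v,u)\ge c$ for all $v\in S$;
\item a \emph{$c$-tail} of $U$ if $U<S$ and, for all $u\in U$, the set $\{u\}\cup S$ is nonincreasing and $\phi(u,v)\le c$ for all $v\in S$.
\end{itemize}
Let $F_U(c)$ be the largest value of $\lfloor|S|/b\rfloor$ over all $c$-heads $S$ of $U$, and define $G_U(c)$ in the same way for $c$-tails. Both lie in $\{0,\ldots,R-1\}$. As $c$ increases, $F_U(c)$ can only decrease and $G_U(c)$ can only increase. When $U$ is replaced by a nonempty subset, both can only increase.

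For each of the $m$ chains $L$ and all $0\le i,j<R$, put
$$I_U(L,i,j)=\{c\in L: F_U(c)\le i\ \text{ and }\ G_U(c)\le j\}.$$
Let $d(x)$ be the number of binary digits of $x$, with $d(0)=0$, and define
$$\Phi(U)=\sum_{L,i,j}d\big(|I_U(L,i,j)|\big).$$
No term of this sum increases when we pass to a nonempty subset of $U$, and
\begin{equation}\label{phi}
1\le\Phi(U)\le mR^2d(\ell)\le mR^2\log(2\ell).
\end{equation}

A color $c\in L$ with $F_U(c)=i$ and $G_U(c)=j$ belongs to $I=I_U(L,i,j)$. Call $c$ \emph{high} for $U$ if at most $|I|/2$ elements of $I$ are greater than $c$, and \emph{low} otherwise. If $c$ is low, then fewer than $|I|/2$ elements of $I$ are smaller than $c$. The \emph{type} of $c$ consists of $L$, $i$, $j$, and whether $c$ is high or low.

\begin{lemma}\label{drop}
Let $J$ be a set of colors that have the same type for $U$. Let $T,U'\subset U$, where $|T|=b$ and $U'\ne\emptyset$. Suppose that $T<U'$ if the colors of $J$ are high, and $U'<T$ if they are low. Suppose also that for each $u\in U'$, the set $T\cup\{u\}$ is nonincreasing and all its pairs have colors in $J$. Then $\Phi(U')<\Phi(U)$.
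\end{lemma}

\begin{proof}
Let $L,i,j$ be given by the type, and let $c^-=\min J$ and $c^+=\max J$. The set $I_U(L,i,j)$ is nonempty, so it suffices to show that $|I_{U'}(L,i,j)|\le|I_U(L,i,j)|/2$.

\medskip
\noindent\emph{Case 1.} The colors of $J$ are high. Let $S$ be a $c^+$-head of $U$ with $|S|\ge ib$. We claim that $S\cup T$ is a $c^-$-head of $U'$. Let $u\in U'$. Then $\phi(v,u)\ge c^-$ for all $v\in S\cup T$. Now consider $x<y<z$ in $S\cup T\cup\{u\}$. If $y\in S$, then $\phi(x,y)\ge\phi(y,z)$ because $S$ is a head of $U$. If $x\in S$ and $y\notin S$, then $\phi(x,y)\ge c^+\ge\phi(y,z)$. If $x\notin S$, then the triple lies in the nonincreasing set $T\cup\{u\}$. This proves the claim.

Hence $F_{U'}(c)\ge i+1$ for all $c\le c^-$. So $I_{U'}(L,i,j)$ contains only elements of $I_U(L,i,j)$ greater than $c^-$. Since $c^-$ is high, these are at most half of the elements.

\medskip
\noindent\emph{Case 2.} The colors of $J$ are low. Let $S$ be a $c^-$-tail of $U$ with $|S|\ge jb$. The same check, with the orders of the vertices and of the colors reversed, shows that $T\cup S$ is a $c^+$-tail of $U'$. Hence $G_{U'}(c)\ge j+1$ for all $c\ge c^+$. So $I_{U'}(L,i,j)$ contains only elements of $I_U(L,i,j)$ smaller than $c^+$. Since $c^+$ is low, these are fewer than half of the elements.
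\end{proof}

\noindent{\bf Proof of Theorem \ref{pairs}, part 1.}
Take $Q=[q]$, $m=1$, $R=n$ and $b=1$. We show by induction on $|U|$ that $|U|<(16n)^{\Phi(U)}$ for all nonempty $U$. For $|U|=1$ this follows from (\ref{phi}).

Let $|U|\ge2$. Since $F_U$ and $G_U$ are monotone, the pair $(F_U(c),G_U(c))$ takes at most $2n-1$ values, and there are at most $4n$ types. So at least ${|U|\choose2}/(4n)$ pairs of $U$ have colors of one type. Let $J$ be the set of colors of this type. Assign each of these pairs to its first vertex if the type is high, and to its second vertex if the type is low. Some vertex $v$ receives at least $(|U|-1)/(8n)\ge|U|/(16n)$ pairs. Let $U'$ be the set of their other endpoints. Lemma \ref{drop} with $T=\{v\}$ gives $\Phi(U')<\Phi(U)$, and therefore
$$|U|\le16n|U'|<(16n)^{\Phi(U')+1}\le(16n)^{\Phi(U)}.$$
Taking $U=[N]$, we conclude that $f_2(n;[q])\le(16n)^{n^2d(q)}\le(2q)^{n^2\log(16n)}$. \qed

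\section{Monochromatic books with many pages}\label{books}

We now apply Lemma \ref{drop} with $b$ large and $J$ a single color. This calls for a \emph{book}: a clique $T$, the spine, together with a set of pages joined to all of $T$ in the color of the clique. Put
$$\delta=(32q)^{-2}\qquad\text{and}\qquad\lambda=\log(1/\delta),$$
and assume from now on that $b\ge\lambda$.

A color $c$ is \emph{dense} in a nonempty set $X$ if at least $|X|^2/(4q)$ pairs of $X$ have color $c$. Every set with at least two vertices has a dense color. When $c$ is understood, $\Gamma(x)$ is the set of vertices joined to $x$ in color $c$, and for disjoint nonempty sets $X,Y$ we write
$$p(X,Y)=\min_{x\in X}\frac{|\Gamma(x)\cap Y|}{|Y|}.$$

\begin{lemma}\label{cut}
If $c$ is dense in $U$, then there are $X,Y\subset U$ with $X<Y$, $|X|,|Y|\ge\delta|U|$ and $p(X,Y)\ge\delta$. The same holds with $Y<X$ in place of $X<Y$.
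\end{lemma}

\begin{proof}
Identify $U$ with $[u]$. At most $u^2/(8q)$ pairs $x<y$ satisfy $y-x\le u/(8q)$. So at least $u^2/(8q)$ pairs of color $c$ are each separated by more than $u/(8q)$ of the $u-1$ cuts of $[u]$ into two intervals. Some cut therefore separates at least $u^2/(64q^2)=16\delta u^2$ pairs of color $c$. Let $Y$ be either side of this cut, and let $X$ consist of the vertices $x$ on the other side with $|\Gamma(x)\cap Y|\ge\delta u$. Then $16\delta u^2\le|X|u+\delta u^2$, so $|X|\ge\delta u$. The other two inequalities follow from the definition of $X$.
\end{proof}

The next lemma is one step of the book algorithm. Either the spine gains a vertex and $p$ hardly drops, or $p$ increases. Put
$$\epsilon=\frac{\lambda}{2b}\le\frac12\qquad\text{and}\qquad a=\frac\epsilon2.$$

\begin{lemma}\label{step}
Suppose that $c$ is dense in $X$ and that $p=p(X,Y)>0$. Then there are $x\in X$, $X'\subset X$ and $Y'\subset\Gamma(x)\cap Y$ with $|Y'|=p|Y|$, such that one of the following holds.
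\begin{enumerate}
\item[(i)] $X'\subset\Gamma(x)$, $|X'|\ge\delta|X|$ and $p(X',Y')\ge(1-\epsilon)p$.
\item[(ii)] For some integer $i\ge1$, $|X'|\ge\delta^i|X|$ and $p(X',Y')\ge(1+a)^ip$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x\in X$, choose $A_x\subset\Gamma(x)\cap Y$ of size exactly $p|Y|$, and let $\sigma_x=|Y|^{-1/2}(p^{-1}{\bf 1}_{A_x}-{\bf 1})\in\mathbb{R}^Y$. Pick $x,x'\in X$ independently and uniformly, and set
$$Z=\langle\sigma_x,\sigma_{x'}\rangle=\frac{|A_x\cap A_{x'}|}{p^2|Y|}-1.$$
Then $|\Gamma(x')\cap A_x|\ge(1+Z)p|A_x|$. By averaging over $x$ and taking $Y'=A_x$, we obtain (i) if
$$\Pr\big(x'\in\Gamma(x)\text{ and }Z\ge-\epsilon\big)\ge\frac1{4q},$$
and we obtain (ii) if $\Pr\big(1+Z\ge(1+a)^i\big)\ge\delta^i$ for some $i\ge1$. Suppose that neither is the case.

Since $c$ is dense, $\Pr(x'\in\Gamma(x))\ge1/(2q)$, and so $\Pr(Z<-\epsilon)\ge1/(4q)$. Choose an odd integer $h$ with $8q<2^h\le32q$, and note that $h\ge5$. We have $\mathbb{E}Z^h=\|\mathbb{E}\,\sigma_x^{\otimes h}\|^2\ge0$. Writing $Z_+=\max\{Z,0\}$, we deduce that
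$$\mathbb{E}Z_+^h\ge\frac{\epsilon^h}{4q}>2a^h.$$
On the other hand, induction on $i$ gives $(1+a)^{i+1}-1\le3^ia$ for all $i\ge0$. Splitting according to whether $Z<a$ or $(1+a)^i\le1+Z<(1+a)^{i+1}$ with $i\ge1$, we get
$$\mathbb{E}Z_+^h\le a^h+\sum_{i\ge1}(3^ia)^h\delta^i\le2a^h,$$
because $3^h\delta\le(3/4)^h<1/2$. This is a contradiction.
\end{proof}

After such a step, $c$ may no longer be dense in $X'$. We therefore measure how many times we can return to a set in which it is. Define a \emph{$j$-witness} for $c$ by induction on $j$. A $0$-witness is any nonempty set. For $j\ge1$, a set $X$ is a $j$-witness if
\begin{itemize}
\item $c$ is dense in $X$, and
\item for each $1\le i\le j$, every $X'\subset X$ with $|X'|\ge\delta^i|X|$ contains a $(j-i)$-witness.
\end{itemize}
Taking $X'=X$, we see that a $j$-witness contains a $j'$-witness for every $j'\le j$. The \emph{rank} $\rho_c(U)$ of a nonempty set $U$ is the largest $j\le9b$ such that $U$ contains a $j$-witness for $c$. It does not increase when we pass to a subset.

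\begin{lemma}\label{book}
Suppose that $\rho_c(X_0)=9b$ and $p(X_0,Y_0)\ge\delta$. Then there are $T\subset X_0$ and $Y\subset Y_0$, with $|T|=b$ and $|Y|\ge\delta^{18b}|Y_0|$, such that all pairs inside $T$ and between $T$ and $Y$ have color $c$.
\end{lemma}

\begin{proof}
We maintain disjoint sets $T,X\subset X_0$, a nonempty set $Y\subset Y_0$, and an integer $g\ge0$, such that $|T|\le b$ and
\begin{enumerate}
\item[(a)] all pairs inside $T$ and between $T$ and $X\cup Y$ have color $c$;
\item[(b)] $X$ is nonempty and $p(X,Y)\ge\delta(1-\epsilon)^{|T|}(1+a)^g$;
\item[(c)] $X$ contains a $(9b-|T|-g)$-witness for $c$.
\end{enumerate}
At the start $T=\emptyset$, $X=X_0$, $Y=Y_0$ and $g=0$. Since $(1-\epsilon)^b\ge4^{-\epsilon b}=\delta$ and $1+a\ge2^a$, property (b) gives $1\ge p(X,Y)\ge\delta^22^{ag}$. So (b) alone implies that
\begin{equation}\label{g}
p(X,Y)\ge\delta^2\qquad\text{and}\qquad g\le2\lambda/a=8b.
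\end{equation}

Suppose that $|T|<b$, so that $j=9b-|T|-g\ge1$. Replace $X$ by a $j$-witness inside it, which preserves (a)--(c). Now $c$ is dense in $X$. Apply Lemma \ref{step} and replace $X,Y$ by $X',Y'$.

In case (i), add $x$ to $T$. Then (a) and (b) hold, and (c) holds because $X'$ contains a $(j-1)$-witness. In case (ii), replace $g$ by $g+i$. Again (a) and (b) hold. By (\ref{g}) the new value of $g$ is at most $8b$, so $i\le j$. Hence $X'$ contains a $(j-i)$-witness, which is (c).

Each step increases $|T|+g$, and this quantity never exceeds $9b$. So we reach $|T|=b$ within $9b$ steps. By (\ref{g}), each step keeps at least a $\delta^2$ fraction of $Y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pairs}, part 2.}
Let $\phi$ have no nonincreasing set of size $n$. Put
$$R=\left\lceil\sqrt{\ell/\log(2\ell)}\right\rceil\qquad\text{and}\qquad b=\lceil\max\{n/R,\lambda\}\rceil.$$
Then $Rb\ge n$ and $b\ge\lambda$, so all the lemmas above apply. For nonempty $U\subset[N]$, define
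$$\Theta(U)=\sum_{c\in Q}\rho_c(U)+19b\,\Phi(U).$$
No term increases when we pass to a nonempty subset. We claim that whenever $|U|\ge2$, there are an integer $i\ge1$ and a set $U'\subset U$ such that
\begin{equation}\label{progress}
|U'|\ge\delta^i|U|\qquad\text{and}\qquad\Theta(U')\le\Theta(U)-i.
\end{equation}
Let $c$ be a dense color in $U$.

\medskip
\noindent\emph{Case 1.} $\rho_c(U)=j<9b$. Then $U$ is not a $(j+1)$-witness, although $c$ is dense in it. So for some $1\le i\le j+1$, there is a set $U'\subset U$ with $|U'|\ge\delta^i|U|$ that contains no $(j+1-i)$-witness. This set is nonempty and has $\rho_c(U')\le j-i$, which gives (\ref{progress}).

\medskip
\noindent\emph{Case 2.} $\rho_c(U)=9b$. Take $X,Y\subset U$ from Lemma \ref{cut}, with $X<Y$ if $c$ is high for $U$ and $Y<X$ if it is low. If $\rho_c(X)<9b$, then (\ref{progress}) holds with $U'=X$ and $i=1$. Otherwise Lemma \ref{book} gives a book in color $c$, with a spine $T\subset X$ of size $b$ and a set of pages $U'\subset Y$ of size at least $\delta^{18b+1}|U|$. By Lemma \ref{drop} with $J=\{c\}$, we have $\Phi(U')<\Phi(U)$. So (\ref{progress}) holds with $i=19b$.

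\medskip
This proves the claim. By induction on $|U|$, it follows that $|U|\le\delta^{-\Theta(U)}$ for all nonempty $U$. Since $\ell\ge\log(2\ell)$, we have $R^2\le4\ell/\log(2\ell)$, and (\ref{phi}) gives $\Phi([N])\le4q$. Therefore
$$\log N\le\lambda\,\Theta([N])\le\lambda(9bq+76bq)=85\lambda bq.$$
Finally, $\lambda\le12\log q$, and the hypothesis $n\ge\sqrt\ell\log q$ gives
$$b\le n\sqrt{\frac{\log(2\ell)}{\ell}}+12\log q+1\le14n\sqrt{\frac{\log(2\ell)}{\ell}}.$$
Thus $\log N=O\big(nq\log q\sqrt{(\log\ell)/\ell}\big)$, as required. \qed

\end{document}
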